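# Horoballs and the Surgery Theorem

Claude

*Autonomous unpublished manuscript*

A. Statements of the main results

B. Introduction

1. Review of three classical theorems
2. Proof of the Horoball Theorem
3. The two sides of an embedded surface
4. Proof of the Compactness Theorem
5. Proof of the Surgery Theorem

## A. Statements of the main results

The aim of this note is a simpler proof of the following theorem of Thurston, which is Theorem A1 of Reznikov's paper [Re].

**A1. Surgery Theorem.** *Let $M$ be a compact, irreducible, atoroidal 3-manifold bounded by tori $T_1,\dots,T_s$, with a basis chosen in each $H_1(T_i)$. Suppose that some finite cover $N$ of $M$ contains a closed embedded incompressible surface $S$ which no essential annulus joins to $\partial N$. If $\min_i\sqrt{m_i^2+n_i^2}$ is large enough, then the Dehn filling $\hat M(m_i,n_i)$ contains a $\pi_1$-injective surface. In fact $S\to N\to M\subset \hat M(m_i,n_i)$ is $\pi_1$-injective.*

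The difficulty of A1 lies in the next statement. The statement is known, and our contribution is its proof.

**A2. Compactness Theorem.** *Let $S$ be a closed embedded incompressible surface in a complete noncompact hyperbolic 3-manifold of finite volume. If $\pi_1(S)$ contains no parabolic element, then the closed geodesics representing elements of $\pi_1(S)$ all lie in one compact set.*

We obtain A2 from the following fact, which needs only an absolutely convergent series and linear algebra.

**A3. Horoball Theorem.** *Let $H\subset PSL_2(\mathbb C)$ be a non-elementary discrete group with $r$ generators, all of whose nontrivial elements are loxodromic. Suppose that $H$ permutes a family of pairwise disjoint horoballs with more than $12r$ orbits. Then the limit set of $H$ is not the whole sphere.*

## B. Introduction

There are two known routes to A1. The first, which [Re] attributes to Thurston, puts a negatively curved metric on the filling without changing a large compact part of $M$. A closed geodesic in that part is still a closed geodesic after filling, and so is still essential. This route was carried out by Bart [Ba]; see also Agol [Ag, §7]. The shortest account known to us is Wu's [Wu, Theorem 3.1]. The second route is Reznikov's. It uses the hyperbolic Dehn surgery theorem and the openness of the set of quasi-Fuchsian representations.

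These proofs are short because they quote the fact that $\pi_1(S)$ is geometrically finite. Reznikov extracts it from the solution of the gluing problem in the proof of hyperbolization. The usual source is the theory of degenerate ends, that is, Bonahon's tameness theorem [Bo] together with Thurston's covering theorem [Th1, Chapter 9]. The mere existence of some surface in the filling also follows from hyperbolic Dehn surgery and the theorem of Kahn and Markovic [KM], another deep result.

Here we prove the geometric finiteness instead of quoting it. Since $S$ is embedded, a lift of $S$ divides $\mathbb H^3$ into two sides, and each side can be moved into the other by a parabolic element. This gives infinitely many $\pi_1(S)$-orbits of cusp horoballs. By A3 the domain of discontinuity is nonempty, and the same two parabolics show that it is present on both sides. Ahlfors' finiteness theorem and a count in homology then give A2.

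We quote three theorems. Two of them, the existence of the hyperbolic metric on $M$ and the annulus theorem, only translate the hypotheses into geometry, and both earlier routes need that translation too. The third is Ahlfors' theorem of 1964, which the theory of degenerate ends already presupposes. It holds for degenerate groups as well, so it does not do the work of excluding them. Beyond these three statements we make no use of tameness, the covering theorem, pleated surfaces, laminations, deformation theory or hyperbolic Dehn surgery. Bart and Wu also treat immersed surfaces, whereas we use the embeddedness assumed in A1.

**Sources of the ideas.** The method of Section 2 is to build series that are automorphic up to polynomials and to remove the polynomials by counting dimensions. It is due to Ahlfors [Ah] and Bers [Be]. In his finiteness theorem for cusps, Sullivan [Su] placed the singularities at parabolic points and obtained convergence from disjoint horoballs. Theorem A3 is a variant of his argument. We apply it to the cusps of the ambient lattice, which are not cusps of $\pi_1(S)$, and we use the bounded singularity $\bar z/z$, which makes the convergence uniform. We do not know an earlier proof of A2 along these lines.

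Section 3 is a standard type of argument from the theory of groups acting on trees. The homological step in Section 4 is in the manner of Marden [Ma]. Section 5 is the argument of Thurston and Bart. It uses a weak form of the Gromov–Thurston $2\pi$ construction [BH], which we prove for completeness.

## 1. Review of three classical theorems

As in [Re], 3-manifolds are connected and orientable, filling parameters $(m_i,n_i)$ are coprime, and incompressible means $\pi_1$-injective. We assume $\partial M\neq\emptyset$, since otherwise A1 is trivial. The surface $S$ is connected and has infinite fundamental group. We take it to be two-sided, replacing a one-sided surface by the boundary of its regular neighbourhood. An *essential annulus joining $S$ to $\partial N$* is a properly embedded $\pi_1$-injective annulus in $N$ cut open along $S$, with one end on the new boundary and the other on $\partial N$.

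**1.1. Theorem** (hyperbolization [Th2], [Mo]). *A compact irreducible atoroidal 3-manifold whose boundary is a nonempty union of tori is either Seifert fibred or has a complete hyperbolic metric of finite volume on its interior.*

**1.2. Theorem** (annulus theorem [CF], [JS]). *Let $X$ be a compact irreducible 3-manifold with incompressible boundary. If a $\pi_1$-injective map of an annulus into $X$ sends its ends to two different components of $\partial X$, then these components are joined by a properly embedded $\pi_1$-injective annulus.*

**1.3. Theorem** (Ahlfors [Ah], [Be]). *Let $H\subset PSL_2(\mathbb C)$ be discrete, non-elementary, finitely generated and torsion-free, with domain of discontinuity $\Omega$. If $H$ has no parabolics, then $\Omega/H$ is a finite, possibly empty, union of closed surfaces.*

The following translation of the hypotheses is standard.

**1.4. Lemma.** *Under the hypotheses of A1, the interior of $M$ is hyperbolic of finite volume and $\pi_1(S)$ contains no parabolics.*

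*Proof.* By 1.1, $N$ is Seifert fibred or hyperbolic, with nonempty boundary, so it is irreducible. It contains $S$, so it is not a solid torus and $\partial N$ is incompressible. Hence 1.2 applies to the components of $N$ cut open along $S$.

Suppose that a nontrivial loop of $S$ is freely homotopic into $\partial N$. Make the homotopy, a map of an annulus, transverse to $S$. If a circle in the preimage of $S$ bounds a disc in the annulus, then by incompressibility we can remap that disc into $S$ and push it off. When no such circles remain, the piece of the annulus next to $\partial N$ satisfies the hypothesis of 1.2. This gives an essential annulus joining $S$ to $\partial N$, which was excluded. So no nontrivial element of $\pi_1(S)$ is peripheral.

If $N$ were Seifert fibred, the fibre would generate a peripheral normal subgroup of $\pi_1(N)$. The quotient is virtually free, since the base orbifold has boundary. The closed surface group $\pi_1(S)$ would embed in this quotient, which is impossible. So $M$ is hyperbolic, and parabolic elements are peripheral. $\square$

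## 2. Proof of the Horoball Theorem

**2.1. Horoballs as vectors.** Regard $\mathbb H^3$ as the space of positive Hermitian forms $Q$ of determinant one on $\mathbb C^2$, with sphere at infinity $\mathbb P^1(\mathbb C)$. Every horoball has the form $B(v)=\{Q: Q(v)\le 1\}$ for some $v\ne0$. It is based at $[v]$, and $gB(v)=B(gv)$. Its signed distance from the standard form is $\log|v|^2$, so in the unit ball model it has Euclidean radius $(1+|v|^2)^{-1}$. An element of $PSL_2(\mathbb C)$ acts on vectors only up to sign. This is harmless, since $B(-v)=B(v)$ and the kernel below is even in each variable.

Put $k=12r+1$, and choose horoballs $B(v_1),\dots,B(v_k)$ of the family in different orbits. A loxodromic preserves no horoball, so the horoballs $B(hv_j)$, for $h\in H$ and $1\le j\le k$, are pairwise disjoint. In particular the lines $\mathbb C\,hv_j$ are all different. The Euclidean volumes of these horoballs have finite sum, and therefore
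$$\sum_{j=1}^k\ \sum_{h\in H}|hv_j|^{-6}<\infty. \tag{1}$$
Let $Y\subset\mathbb C^2$ be the complement of the countably many lines $\mathbb C\,hv_j$. It is $H$-invariant.

**2.2. The kernel.** Write $[u,v]=\det(u,v)$ and $\lambda_v(u)=\langle u,v\rangle/|v|^2$. Thus $\lambda_v$ is a complex linear form with $\lambda_v(v)=1$. For $u\notin\mathbb Cv$ define
$$K_v(u)=\frac{\overline{[u,v]}}{[u,v]}\;\lambda_v(u)^6 .$$
Clearly
$$|K_v(u)|\le |u|^6|v|^{-6},\qquad K_v(tu)=t^5\,\bar t\,K_v(u)\quad(t\in\mathbb C^*). \tag{2}$$

Let $E$ be the 12-dimensional space spanned by the functions $\bar u_a\,u_1^{\,i}\,u_2^{\,5-i}$, where $a=1,2$ and $0\le i\le5$. For $g\in SL_2(\mathbb C)$ we have $[gu,gv]=[u,v]$, and so
$$K_{gv}(gu)-K_v(u)=\overline{[u,v]}\cdot\frac{\lambda_{gv}(gu)^6-\lambda_v(u)^6}{[u,v]} .$$
The numerator is a homogeneous polynomial of degree six in $u$ which vanishes at $u=v$. It is therefore divisible by $[u,v]$, and
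$$K_{gv}\circ g-K_v\in E. \tag{3}$$

**2.3. An invariant function.** For $c\in\mathbb C^k$ put
$$F_c=\sum_{j=1}^k c_j\sum_{h\in H}K_{hv_j}.$$
By (1) and (2), the series converges absolutely and uniformly on bounded subsets of $Y$. Hence $F_c$ is continuous on $Y$. For $g\in H$, reindexing gives
$$F_c\circ g-F_c=\sum_{j}c_j\sum_{h}\bigl(K_{ghv_j}\circ g-K_{hv_j}\bigr).$$
This lies in $E|_Y$ by (3), because a finite-dimensional space of functions is closed under pointwise limits. Invariance of $F_c$ under the $r$ generators is thus a system of at most $12r$ homogeneous linear equations in $c$. Since $k>12r$, there is a nonzero $c$ for which $F=F_c$ is $H$-invariant. We may assume $c_1\neq0$.

**2.4. $F$ is not identically zero.** Let $u\to v_1$ within $Y$. Every term of the series other than $c_1K_{v_1}$ is continuous at $v_1$. By uniform convergence, the sum of these other terms has a limit. But $K_{v_1}$ has none. Indeed, choose $w$ with $[w,v_1]=1$. Then $v_1+zw\in Y$ for all but countably many $z\in\mathbb C$, and
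$$K_{v_1}(v_1+zw)=\frac{\bar z}{z}\,\bigl(1+z\lambda_{v_1}(w)\bigr)^6 .$$
As $z\to0$, this tends to $1$ along the real axis and to $-1$ along the imaginary axis. So $F$ has no limit at $v_1$, and in particular $F\not\equiv0$.

**2.5. $F$ vanishes at eigenvectors.** Let $u$ be an eigenvector of a nontrivial $h\in H$, say $hu=tu$. Then $|t|\ne1$. Also $u\in Y$, because $H$ permutes the removed lines freely. By invariance and (2),
$$F(u)=F(hu)=t^5\,\bar t\,F(u),$$
so $F(u)=0$.

Loxodromic fixed points are dense in the limit set. If the limit set were the whole sphere, such eigenvectors would be dense in $Y$, and the continuous function $F$ would vanish identically. This contradicts 2.4 and proves A3. $\square$

## 3. The two sides of an embedded surface

We work in the setting of A2. Write the manifold as $\mathbb H^3/\Gamma$. Let $\Pi$ be a component of the preimage of $S$, and let $H\cong\pi_1(S)$ be its stabilizer. The group $H$ is purely loxodromic and not cyclic, hence non-elementary.

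The plane $\Pi$ is properly embedded and divides $\mathbb H^3$ into two open sides $U^+$ and $U^-$. Each side is $H$-invariant, since $S$ is two-sided. Since $S$ is compact and embedded, there is $\delta>0$ such that distinct $\Gamma$-translates of $\Pi$ are at distance at least $\delta$.

Choose disjoint cusp neighbourhoods missing $S$. They lift to a $\Gamma$-invariant family $\mathcal B$ of disjoint horoballs, which miss all translates of $\Pi$. There is $D$ such that every point of $\mathbb H^3$ is within distance $D$ of one of these horoballs.

**3.1. Lemma.** *There are $p,q\in\Gamma$ with $p\,\overline{U^+}\subset U^-$ and $q\,\overline{U^-}\subset U^+$, the closures being taken in $\mathbb H^3$.*

*Proof.* The inclusion $\Pi/H\subset\mathbb H^3/H$ is a homotopy equivalence, so the closed surface $\Pi/H$ does not bound a compact region. Hence $U^-$ contains a point at distance more than $D$ from $\Pi$. It follows that $U^-$ meets, and so contains, some $B\in\mathcal B$.

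Let $p\in\Gamma$ be a parabolic preserving $B$. Then $p\notin H$, so $\Pi$ and $p\Pi$ are at least $\delta$ apart. They are equally far from $B$, so neither separates the other from $B$. That is,
$$p\Pi\subset U^-\qquad\text{and}\qquad \Pi\subset pU^-.$$
The connected set $p\,\overline{U^+}$ therefore misses $\Pi$. It contains $p\Pi$, so it lies in $U^-$. Exchanging the two sides gives $q$. $\square$

**3.2. Corollary.** *$H$ has infinitely many orbits in $\mathcal B$.*

*Proof.* The element $g=pq$ satisfies $g\,\overline{U^-}\subset U^-$. With $B\subset U^-$ as above, a path from $\Pi$ to $g^nB$ must cross the distinct planes $g\Pi,\dots,g^n\Pi$. So $d(\Pi,g^nB)\ge n\delta$. But the distance from $\Pi$ is constant on each $H$-orbit. $\square$

## 4. Proof of the Compactness Theorem

Let $\Lambda$ be the limit set of $H$ and let $\Omega=S^2\setminus\Lambda$. By 3.2 and A3, $\Omega$ is nonempty.

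Since $\Pi/H$ is compact, $\Lambda$ is exactly the set where $\Pi$ accumulates on $S^2$. Thus a point of $S^2$ belongs to $\Omega$ if and only if it has a half-space neighbourhood missing $\Pi$. Such a half-space lies in $U^+$ or in $U^-$. This divides $\Omega$ into disjoint open $H$-invariant sets $\Omega^+$ and $\Omega^-$. By 3.1 we have $p\Omega^+\subset\Omega^-$ and $q\Omega^-\subset\Omega^+$. One of the two sets is nonempty, so both are.

Consider the connected orientable 3-manifold $W=(\mathbb H^3\cup\Omega)/H$. By 1.3 its boundary $\Omega/H$ consists of closed surfaces, and we have just shown that there are at least two. So $H_2(\partial W)$ has rank at least two, whereas $H_2(W)\cong H_2(S)=\mathbb Z$. The exact sequence
$$H_3(W,\partial W)\to H_2(\partial W)\to H_2(W)$$
gives $H_3(W,\partial W)\ne0$. Hence $W$ is compact.

The convex hull $C\subset\mathbb H^3$ of $\Lambda$ is $H$-invariant and closed in $\mathbb H^3\cup\Omega$, so $C/H$ is compact. The axis of every nontrivial element of $H$ lies in $C$. The image of $C/H$ in $\mathbb H^3/\Gamma$ is the required compact set. $\square$

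## 5. Proof of the Surgery Theorem

**5.1. Lemma** (Gromov–Thurston). *Let a hyperbolic cusp be bounded by a flat torus $T$, and let $\gamma$ be a simple closed geodesic of $T$ of length $\ell>2\pi$. The cusp can be replaced by a nonpositively curved solid torus with meridian $\gamma$, without changing the metric near $T$.*

*Proof.* The cusp is $(-\infty,0]\times T$ with metric $dt^2+e^{2t}(dx^2+dy^2)$, where $x$ runs along $\gamma$. Put $\kappa=2\pi/\ell<1$. Choose smooth nondecreasing functions $\alpha,\beta$ on $(-\infty,0]$ which equal $e^t$ near $0$, with $\alpha=\kappa$ and $\beta=0$ for $t\le-\frac12$. Set
$$a(t)=1-\int_t^0\alpha,\qquad b(t)=1-\int_t^0\beta .$$
Both functions are convex and nondecreasing, equal $e^t$ near $0$, and are at least $\frac12$ on $[-\frac12,0]$. For $t\le-\frac12$ the function $b$ is constant, and $a(t)=\kappa(t+R)$ for some $R>\frac12$.

Give $[-R,0]\times T$ the metric $dt^2+a^2dx^2+b^2dy^2$, and collapse the $x$-circles at $t=-R$. The result is a solid torus with meridian $\gamma$. Near its core the metric is Euclidean, written in cylindrical coordinates with total angle $\kappa\ell=2\pi$, so it is smooth there. Elsewhere the curvature operator is diagonal on the coordinate planes, whose curvatures are
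$$-\frac{a''}{a},\qquad-\frac{b''}{b},\qquad-\frac{a'b'}{ab}.$$
All three are nonpositive. $\square$

**5.2. Proof of A1.** By 1.4, Theorem A2 applies to $S$ in the interior of $N$. Projecting to $M$, we obtain a compact set $Z\subset\operatorname{int}M$ containing the closed geodesic of every nontrivial element of $\pi_1(S)\subset\pi_1(M)$.

Choose disjoint closed cusp neighbourhoods in $\operatorname{int}M$ which miss $Z$. Each of their flat boundary tori has only finitely many slopes of length at most $2\pi$. So if $\min_i\sqrt{m_i^2+n_i^2}$ is large enough, Lemma 5.1 applies at every cusp. It gives a nonpositively curved metric on the closed manifold $\hat M(m_i,n_i)$ which agrees with the hyperbolic metric near $Z$.

Every nontrivial element of $\pi_1(S)$ is then represented by a closed geodesic of $\hat M(m_i,n_i)$. By the Cartan–Hadamard theorem, such a geodesic is not null-homotopic. Hence $\pi_1(S)\to\pi_1(\hat M(m_i,n_i))$ is injective. $\square$
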